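\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=1.2in,bottom=1.5in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\Sigma}
\def\n{\nabla}
\def\p{\partial}
\def\g{\gamma}
\def\e{\epsilon}
\def\l{\lambda}
\def\E{\mathcal{E}}
\def\tr{\operatorname{tr}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Gaussian isoperimetric inequality]{A dimension-free Gaussian isoperimetric inequality on self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53A10. Secondary: 53C40, 53E10, 60E15}
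\keywords{Gaussian isoperimetric inequality, log-Sobolev inequality, self-shrinker, entropy}

\begin{abstract}
We prove that the Gaussian isoperimetric inequality holds on every self-shrinker up to a universal factor. The factor is $3/4$ for all sets of Gaussian measure at most $1/2$, and it tends to the optimal value $1$ as the measure tends to zero. It does not depend on the dimension, the codimension, the curvature or the entropy. With a mean curvature term the inequality holds on all Euclidean submanifolds, and in this form it implies the optimal logarithmic Sobolev inequalities of Brendle, Wang--Xia--Zhang and Balogh--Krist\'aly. The proof combines a sup-convolution of the logarithm of Huisken's Gaussian density with a trace inequality for almost minimizers of the Cheeger quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\S$ be an $n$-dimensional submanifold without boundary, smoothly immersed in $\R^{n+m}$, with mean curvature vector $H=\Delta_\S x$. We equip $\S$ and its hypersurfaces with the measures
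\[
d\g=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}2}\,dvol,\qquad
d\g^+=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}2}\,d\mathcal H^{n-1},
\]
and we call $\S$ a \textit{self-shrinker} if $H+x^\perp=0$. The normalization $H+\frac12x^\perp=0$, with weight $e^{-|x|^2/4}$, differs from ours by a dilation by $\sqrt2$. Let $\Phi$ be the standard normal distribution function and let $I=\Phi'\circ\Phi^{-1}$. For the simplest self-shrinker, $\S=\R^n$, one has the theorem of Borell and Sudakov--Tsirelson.

\medskip
\noindent{\bf Theorem A} (\cite{Borell,ST}). \textit{Every open set $\Omega\subset\R^n$ with smooth boundary satisfies
\begin{equation}\label{eqA}
\g^+(\p\Omega)\ge I(\g(\Omega)),
\end{equation}
and equality holds for half-spaces.}
\medskip

One of the consequences of \eqref{eqA} is the logarithmic Sobolev inequality (LSI) of Gross \cite{Gross}. This consequence is known to survive on submanifolds. After a non-sharp version by Ecker \cite{Ecker}, the following was proved by Brendle for closed submanifolds, by Wang, Xia and Zhang for non-compact properly embedded self-shrinkers, and by Balogh and Krist\'aly for complete submanifolds.

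\medskip
\noindent{\bf Theorem B} (\cite{Brendle22,WXZ,BK}). \textit{If $\varphi\in C_c^\infty(\S)$ and $\int_\S\varphi^2d\g=1$, then
\begin{equation}\label{eqB}
\int_\S\varphi^2\log\varphi^2\,d\g\le 2\int_\S|\n\varphi|^2d\g+\frac12\int_\S|H+x^\perp|^2\varphi^2\,d\g .
\end{equation}}

In this paper we ask whether \eqref{eqA} itself survives. The passage from an LSI back to an isoperimetric inequality requires a lower bound on the Bakry--\'Emery Ricci tensor, see \cite{BL}. On a self-shrinker with shape operators $A_\alpha$ this tensor is $\Id-\sum_\alpha A_\alpha^2$, which is bounded on the wrong side. The situation is different for the Ricci flow, where the LSIs of Carrillo--Ni \cite{CN} and Hein--Naber \cite{HN} have recently been strengthened to a Gaussian isoperimetric inequality by Koirala \cite{Koirala}. To our knowledge, no dimension-free isoperimetric inequality was known on general self-shrinkers, even in codimension one.

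Our estimates are expressed through the function
\begin{equation}\label{eqK}
K(h)=\frac h4\int_0^1\left(h+\sqrt{h^2+2\,\frac{1+\rho}{1-\rho}}\,\right)d\rho,\qquad h\ge0,
\end{equation}
which is an increasing homeomorphism of $[0,\infty)$. We put
\[
J(a)=K^{-1}\Big(\log\frac1a\Big)\quad\text{for }0<a<1,\qquad J(a)=0\quad\text{for }a\ge1 .
\]

\begin{theorem}\label{thm1}
Let $\S$ be an $n$-dimensional self-shrinker in $\R^{n+m}$, and let $\Omega\subset\S$ be an open set with smooth boundary and $a=\g(\Omega)\in(0,1)$. Assume that $\Omega$ is relatively compact or that $\S$ is properly immersed. Then
\begin{equation}\label{eq1}
\g^+(\p\Omega)\ge a\,J(a).
\end{equation}
In particular,
\begin{equation}\label{eq1a}
\g^+(\p\Omega)\ge\frac34\,I(a)\qquad\text{if }a\le\frac12,
\end{equation}
and
\begin{equation}\label{eq1b}
\g^+(\p\Omega)^2\ge I(a)^2-\big(c_0+o(1)\big)a^2\qquad\text{as }a\to0,
\end{equation}
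where $c_0=\frac52-\log(2\pi)<\frac23$ and the term $o(1)$ depends only on $a$.
\end{theorem}

Half-spaces in $\R^n$ show that no factor larger than $1$ is possible in \eqref{eq1a}. Since
\[
\frac{I(a)^2}{a^2}=2\log\frac1a-\log\log\frac1a+O(1)\qquad\text{as }a\to 0,
\]
inequality \eqref{eq1b} is optimal in both of the unbounded terms of this expansion. We do not obtain the exact profile. Moreover, as $a\to1$ the function $aJ(a)$ vanishes linearly, so that it is smaller than $I(a)$ by a factor of order $|\log(1-a)|^{1/2}$. We expect a positive answer to the following question.

\medskip
\noindent{\bf Question 1.} \textit{Can $aJ(a)$ be replaced by $I(a)$ in \eqref{eq1}?}
\medskip

We derive Theorem \ref{thm1} from an inequality of Michael--Simon type in Gauss space, which needs no hypothesis on $\S$.

\begin{theorem}\label{thm2}
Let $\S$ be any $n$-dimensional submanifold immersed in $\R^{n+m}$. Let $f\not\equiv0$ be a non-negative Lipschitz function on $\S$ with compact support, and let $a=\g(\{f>0\})$. Then
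\begin{equation}\label{eq2}
\int_\S\sqrt{|\n f|^2+|H+x^\perp|^2f^2}\;d\g\ \ge\ J(a)\int_\S f\,d\g .
\end{equation}
\end{theorem}

Theorem \ref{thm2} implies Theorem B with its optimal constants, see Proposition \ref{propLSI}. It is a Gaussian counterpart of the inequality of Allard \cite{Allard} and Michael--Simon \cite{MS}. For that inequality Brendle \cite{Brendle21} found the best constant in codimension at most two, and sharp $L^p$ versions with $p\ge2$ in every codimension are due to Case--Mengesha \cite{CaseM} and Xu--Zhu \cite{XZ}. These inequalities are tied to the dimension $n$, whereas \eqref{eq2} is an $L^1$ estimate in which neither $n$ nor $m$ appears.

For a properly immersed self-shrinker, $\l(\S)=\g(\S)$ is finite \cite{DX,CZ} and is the entropy of Colding and Minicozzi \cite{CM}. If it is below $2$, we can treat all subsets at once.

\begin{theorem}\label{thm3}
Let $\S$ be a properly immersed self-shrinker in $\R^{n+m}$ with $\l=\l(\S)<2$, and let $\tilde\g=\g/\l$, $\tilde\g^+=\g^+/\l$. Then every open set $\Omega\subset\S$ with smooth boundary satisfies
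\begin{equation}\label{eq3}
\tilde\g^+(\p\Omega)\ge\frac34\,\log_2\Big(\frac2\l\Big)\,I(\tilde\g(\Omega)).
\end{equation}
\end{theorem}

The bound $2$ cannot be relaxed in this generality, as the immersed union of two $n$-planes through the origin shows. Applying Theorem \ref{thm2} to cones, we also obtain an inequality of L\'evy--Gromov type without any lower bound on the Ricci curvature.

\begin{corollary}\label{cor}
Let $M$ be a compact $n$-dimensional minimal submanifold with boundary in a unit sphere of arbitrary dimension. If $a=|M|/|\mathbb S^n|\le\frac12$, then
\[
|\p M|\ge\frac34\sqrt{2\pi}\,I(a)\,|\mathbb S^{n-1}| .
\]
In particular, if $M$ has the volume of a hemisphere, then $|\p M|\ge\frac34|\mathbb S^{n-1}|$.
\end{corollary}

Let us describe the proof. Theorem B was obtained by the ABP method and by optimal transport. We use neither, and work with functions on the ambient space instead. Given a compact set $C\subset\S$, let $u(\cdot,t)$ be the Gaussian density of a neighborhood of $C$, written in Ornstein--Uhlenbeck time. As $t$ runs from $0$ to $\infty$, the values of $-\log u$ on $C$ pass from about $0$ to about $-\log\g(C)$. The computation behind Huisken's monotonicity formula \cite{Huisken} bounds the rate of this change by an expression in divergence form. After integration over a subset of $C$, it leaves a boundary integral of $|D\log u|$. Where many sheets of $\S$ come close to each other, this gradient has no universal bound. The following fact takes the place of such a bound.

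\medskip
\noindent{\bf Key estimate.} \textit{The function
\[
G(x,t)=\max_{y\in\R^{n+m}}\Big\{-\log u(y,t)-\frac{|x-y|^2}{2(e^t-1)}\Big\}
\]
is smooth, and for every $n$-plane $P$ it satisfies
\[
\p_tG\le\tr_PD^2G-x\cdot DG-\frac{e^t}2|DG|^2-e^t\tanh\frac t2\;\tr_P\big((D^2G)^2\big).
\]}

The last term, created by the sup-convolution, controls the tangential derivative of $|DG|$. To use it we integrate against an almost minimizer of the Cheeger quotient of $C$. Such a function satisfies a trace inequality with constant exactly one in front of the gradient, which moves the boundary integral of $|DG|$ into the interior. There it is absorbed by the two negative terms, and the second fundamental form never enters.

The individual tools have a history. The bound on $D^2\log u$ is the Euclidean case of Hamilton's matrix Harnack estimate \cite{Hamilton}. The Mehler kernel was recently used as a supersolution on self-shrinkers by S. Wang \cite{Wang}. The regularization is that of Lasry--Lions \cite{LL}, and its connection with the LSI goes back to Bobkov--Gentil--Ledoux \cite{BGL}. Trace inequalities for extremal domains appear in the work of Giusti \cite{Giusti}. What is new is the Key estimate and its pairing with the trace inequality.

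Section 2 contains the part of the argument that takes place in the Euclidean space: the Key estimate and the comparison of $J$ with the Gaussian profile. In Section 3 we restrict $G$ to $\S$ and prove the results stated above. We close with the LSI and with a remark on the entropy.

\section{Estimates in the Euclidean space}

In this section no submanifold is involved. We write $N=n+m$, and we denote by $D$ and $\Delta$ the gradient and the Laplacian of $\R^N$. For a symmetric matrix $B$ and an $n$-plane $P$ with orthonormal basis $e_1,\dots,e_n$ we put $\tr_PB=\sum_i\langle Be_i,e_i\rangle$.

Let $\mu$ be a non-zero finite measure on $\R^N$ with compact support. For $y\in\R^N$ and $t>0$ define
\begin{equation}\label{eqg}
u(y,t)=\big(2\pi(1-e^{-2t})\big)^{-\frac n2}\int\exp\Big(-\frac{|z-e^{-t}y|^2}{2(1-e^{-2t})}\Big)\,d\mu(z),
\qquad g=-\log u .
\end{equation}
The exponent in the normalization is $n$, not $N$. Throughout we use the abbreviations
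\[
b=b(t)=\frac1{e^{2t}-1},\qquad \ell=\ell(t)=e^t-1 .
\]

\begin{lemma}\label{lemg}
We have $D^2g\le b\,\Id$, and for every $n$-plane $P$,
\begin{equation}\label{eqgt}
\p_tg\le\tr_PD^2g-|Dg|^2-y\cdot Dg .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=e^{-t}$ and $\sigma=1-\rho^2$, so that $b=\rho^2/\sigma$. The kernel $k=\sigma^{-n/2}e^{-|z-\rho y|^2/(2\sigma)}$ satisfies, as a function of $(y,t)$,
\[
D\log k=\frac\rho\sigma(z-\rho y),\qquad D^2\log k=-b\,\Id,\qquad
\p_t\log k=-nb+|D\log k|^2-y\cdot D\log k .
\]
The matrix $D^2\log u+b\,\Id$ is the covariance of $D\log k$ with respect to the probability measure proportional to $k\,d\mu$. Hence $D^2g\le b\,\Id$.

Since $\Delta k/k=|D\log k|^2-Nb$, we have $\p_tk=\Delta k-y\cdot Dk+mb\,k$. The same equation holds for $u$, and therefore
\[
\p_tg=\Delta g-mb-|Dg|^2-y\cdot Dg .
\]
Finally, $\Delta g-mb=\tr_PD^2g+\tr_{P^\perp}(D^2g-b\,\Id)\le\tr_PD^2g$.
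\end{proof}

Now we prove the Key estimate.

\begin{proposition}\label{propG}
The function
\begin{equation}\label{eqG}
G(x,t)=\max_{y\in\R^N}\Big\{g(y,t)-\frac{|x-y|^2}{2\ell}\Big\}
\end{equation}
is smooth on $\R^N\times(0,\infty)$ and satisfies $G\ge g$. For every $n$-plane $P$,
\begin{equation}\label{eqkey}
\p_tG\le\tr_PD^2G-x\cdot DG-\frac{e^t}2|DG|^2-e^t\tanh\frac t2\;\tr_P\big((D^2G)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
The choice $y=x$ gives $G\ge g$. Since $\ell b=1/(e^t+1)<1$, Lemma \ref{lemg} shows that the expression in \eqref{eqG} is uniformly concave in $y$. It therefore has a unique maximum point $y=y(x,t)$, which is smooth by the implicit function theorem. So $G$ is smooth, and
\begin{equation}\label{eqfirst}
DG(x,t)=Dg(y,t)=\frac{y-x}\ell,\qquad
\p_tG(x,t)=\p_tg(y,t)+\frac{e^t}2|DG(x,t)|^2 .
\end{equation}
Let $S=D^2G(x,t)$ and $B=D^2g(y,t)$. Differentiating $DG=Dg(x+\ell\,DG)$ in $x$, we get $S=B(\Id+\ell S)$, that is, $S=B(\Id-\ell B)^{-1}$. An eigenvalue $\beta\le b$ of $B$ corresponds to the eigenvalue $s=\beta/(1-\ell\beta)$ of $S$ with the same eigenvector, and
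\[
s-\beta=\ell(1-\ell\beta)s^2\ge\ell(1-\ell b)s^2=e^t\tanh\frac t2\;s^2 .
\]
Hence
\begin{equation}\label{eqsecond}
B\le S-e^t\tanh\frac t2\;S^2 .
\end{equation}
By \eqref{eqfirst} we have $y\cdot Dg(y,t)=x\cdot DG+\ell|DG|^2$. Thus \eqref{eqgt} at the point $y$ yields
\[
\p_tG\le\tr_PB-x\cdot DG-\Big(1+\ell-\frac{e^t}2\Big)|DG|^2
=\tr_PB-x\cdot DG-\frac{e^t}2|DG|^2 .
\]
Inserting \eqref{eqsecond}, we obtain \eqref{eqkey}.
\end{proof}

Next we compare $J(a)$ with $I(a)/a$, the ratio of perimeter to measure for a half-space.

\begin{lemma}\label{lemK}
The functions $K$ and $J$ have the following properties.
\begin{itemize}
\item[(i)] $K(h)\le\frac12h^2+h$, and $K(\theta h)\le\theta K(h)$ for $0\le\theta\le1$.
\item[(ii)] $aJ(a)\ge\frac34I(a)$ for $0<a\le\frac12$.
\item[(iii)] $J(a)^2=I(a)^2/a^2-c_0+o(1)$ as $a\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q(\rho)=2\frac{1+\rho}{1-\rho}$. Then
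\[
\int_0^1q^{\frac12}d\rho=\sqrt2\Big(\frac\pi2+1\Big)<4,\qquad
\int_0^1q^{-\frac12}d\rho=\frac1{\sqrt2}\Big(\frac\pi2-1\Big).
\]
Part (i) follows from $\sqrt{h^2+q}\le h+\sqrt q$ and from the fact that $K(h)/h$ is increasing.

For (ii), the Cauchy--Schwarz inequality gives
\[
\Big(\int_0^1\sqrt{h^2+q}\,d\rho\Big)^2\le\int_0^1q^{\frac12}d\rho\int_0^1\big(h^2q^{-\frac12}+q^{\frac12}\big)d\rho
=\Big(\frac{\pi^2}4-1\Big)h^2+2\Big(\frac\pi2+1\Big)^2,
\]
which is at most $1.5h^2+13.3$. Moreover,
\[
(0.63h^2+0.37)^2-\frac{h^2}{16}(1.5h^2+13.3)=0.30315h^4-0.36505h^2+0.1369>0,
\]
because this quadratic polynomial in $h^2$ has negative discriminant. Consequently
\begin{equation}\label{eqK2}
K(h)\le0.88h^2+0.37 .
\end{equation}
Write $a=\Phi(-\tau)$ with $\tau\ge0$, and let $L=\log\frac1a$ and $R=I(a)/a=\Phi'(\tau)/\Phi(-\tau)$. As functions of $\tau$, they satisfy $L'=R$ and $R'=R(R-\tau)$. Here $1-R'$ is the variance of a standard normal variable conditioned to exceed $\tau$, so $R'\le1$. It follows that $L-\frac12R^2$ is non-decreasing in $\tau$, and
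\[
L-\frac12R^2\ge\log2-\frac1\pi>0.37 .
\]
By \eqref{eqK2}, $K(\frac34R)\le0.495R^2+0.37\le L$. This proves (ii).

For (iii), the substitution $\rho=1-v^2$ and an integration by parts give
\[
K(h)=\frac h4\Big(h+\sqrt{h^2+2}\Big)+h\int_0^1\frac{dv}{\sqrt{4+(h^2-2)v^2}}
=\frac{h^2}2+\log h+\frac14+o(1)
\]
as $h\to\infty$. On the other hand, $a=\Phi'(\tau)/R$ and $R=\tau+\tau^{-1}+O(\tau^{-3})$ imply
\[
L=\frac{\tau^2}2+\log R+\frac12\log(2\pi)=\frac{R^2}2+\log R+\frac12\log(2\pi)-1+o(1).
\]
From $K(J(a))=L$ we obtain first $J(a)/R\to1$, and then $J(a)^2=R^2-\frac52+\log(2\pi)+o(1)$.
\end{proof}

\section{The isoperimetric inequality for self-shrinkers}

Let $\S^n$ be immersed in $\R^N$. We denote by $\n$ the gradient on $\S$, and we identify points of $\S$ with their images when evaluating functions defined on $\R^N$. For a non-negative Lipschitz function $f$ with compact support we put
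\[
V_f=\n f+f(H+x^\perp),\qquad
\E(f)=\int_\S|V_f|\,d\g .
\]
The two summands of $V_f$ are orthogonal, so $\E(f)$ is the left hand side of \eqref{eq2}. For a smooth function $F$ on $\R^N$ we have $\tr_{T\S}D^2F=\Delta_\S F-H\cdot DF$. An integration by parts then gives
\begin{equation}\label{eqibp}
\int_\S f\,\big(\tr_{T\S}D^2F-x\cdot DF\big)\,d\g=-\int_\S V_f\cdot DF\,d\g .
\end{equation}

Fix a compact set $C\subset\S$ with non-empty interior. Its Cheeger constant is
\[
h(C)=\inf\Big\{\E(f)\ :\ f\ge0\text{ Lipschitz},\ \operatorname{supp}f\subset C,\ \int_\S f\,d\g=1\Big\}.
\]
We call $f$ an \textit{$\e$-minimizer} if it belongs to this class and $\E(f)\le h(C)+\e$. The trace inequality announced in the Introduction is the following.

\begin{lemma}\label{lemtrace}
Let $f$ be an $\e$-minimizer, and let $\psi$ be a smooth function on $\S$ with $0\le\psi\le\Lambda$ on $C$. Then
\[
\int_\S\psi\,|V_f|\,d\g\le h(C)\int_\S\psi f\,d\g+\int_\S|\n\psi|\,f\,d\g+\Lambda\e .
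\]
\end{lemma}

\begin{proof}
The function $\tilde f=(\Lambda-\psi)f$ is non-negative, Lipschitz and supported in $C$, and $V_{\tilde f}=(\Lambda-\psi)V_f-f\n\psi$. Hence
\[
h(C)\Big(\Lambda-\int_\S\psi f\,d\g\Big)\le\E(\tilde f)\le\Lambda\big(h(C)+\e\big)-\int_\S\psi\,|V_f|\,d\g+\int_\S|\n\psi|\,f\,d\g .\qedhere
\]
\end{proof}

Choose $\eta\in C_c(\S)$ with $0\le\eta\le1$ and $\eta=1$ in a neighborhood of $C$. Let $\mu$ be the image of $\eta\,dvol$ in $\R^N$, and define $g$ and $G$ by \eqref{eqg} and \eqref{eqG}. The next lemma identifies the behavior of $G$ at both ends of the time interval. Its second assertion is where we use that $\S$ has density at least one.

\begin{lemma}\label{lemends}
We have
\[
\liminf_{t\to\infty}\ \min_CG(\cdot,t)\ge-\log\int_\S\eta\,d\g,\qquad
\limsup_{t\to0}\ \max_CG(\cdot,t)\le0 .
\]
\end{lemma}

\begin{proof}
As $t\to\infty$, the function $u(\cdot,t)$ converges to $\int_\S\eta\,d\g$ uniformly on compact sets. Since $G\ge g$, the first inequality follows.

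For the second one it suffices to show that $\limsup_jG(p_j,t_j)\le0$ whenever $t_j\to0$ and $p_j\to p$ in $C$. Put $\rho_j=e^{-t_j}$ and $\sigma_j=1-\rho_j^2$, and fix $r>0$. Take the geodesic ball of radius $r\sqrt{\sigma_j}$ about $p_j$ in $\S$, translate it by $-p_j$ and dilate it by $\sigma_j^{-1/2}$. Call the result $\S_j$. For large $j$ we have $\eta=1$ on this ball, and $\S_j$ converges smoothly to the ball of radius $r$ about the origin in $T_p\S$. Therefore $m_j=\g(\S_j)$ converges to the Gaussian measure $m(r)$ of the ball of radius $r$ in $\R^n$, and
\[
\zeta_j=\frac1{m_j}\int_{\S_j}z\,d\g(z)\to0 .
\]
For $y=p_j+\sqrt{\sigma_j}\,y'$ set $v=\rho_jy'-(1-\rho_j)\sigma_j^{-1/2}p_j$. Restricting the integral in \eqref{eqg} to the geodesic ball and using Jensen's inequality, we get
\[
u(y,t_j)\ge(2\pi)^{-\frac n2}\int_{\S_j}e^{-\frac{|z-v|^2}2}dvol(z)
=e^{-\frac{|v|^2}2}\int_{\S_j}e^{z\cdot v}d\g(z)\ge m_j\,e^{-\frac{|v|^2}2+\zeta_j\cdot v}.
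\]
It follows that
\[
G(p_j,t_j)\le\sup_{y'\in\R^N}\Big\{-\log m_j+\frac{|v|^2}2-\zeta_j\cdot v-\frac{\sigma_j}{2\ell(t_j)}|y'|^2\Big\}.
\]
We have $\sigma_j/\ell(t_j)\to2$ and $(1-\rho_j)\sigma_j^{-1/2}\to0$. So the expression in braces is a quadratic polynomial in $y'$ whose coefficients converge to those of $-\log m(r)-\frac12|y'|^2$. Hence $\limsup_jG(p_j,t_j)\le-\log m(r)$, and we let $r\to\infty$.
\end{proof}

We now combine these two lemmas with the Key estimate.

\begin{proposition}\label{propmain}
For every compact set $C\subset\S$ with non-empty interior,
\[
\log\frac1{\g(C)}\le K\big(h(C)\big).
\]
\end{proposition}

\begin{proof}
Write $h=h(C)$. Let $\eta$ and $G$ be as above, and put $Q=\tr_{T\S}\big((D^2G)^2\big)$. Define
\[
k(t)=\frac{e^{-t}}4\Big(h+\sqrt{h^2+2\coth\tfrac t2}\Big)>0 .
\]
This is the positive solution of
\begin{equation}\label{eqk}
\frac h{4k}+\frac1{16k^2e^t\tanh\frac t2}=\frac{e^t}2 .
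\end{equation}
Since $\coth\frac t2=\frac{1+\rho}{1-\rho}$ for $\rho=e^{-t}$, we have
\begin{equation}\label{eqint}
\int_0^\infty h\,k(t)\,dt=K(h).
\end{equation}

\medskip
\noindent\textbf{Step 1.} A pointwise inequality.

Consider the smooth function
\[
\psi=k+\frac{|DG|^2}{4k}\ \ge\ |DG| .
\]
If $e_1,\dots,e_n$ is an orthonormal basis of $T_x\S$, then $\n_{e_i}|DG|^2=2\langle D^2G\,e_i,DG\rangle$ and $Q=\sum_i|D^2G\,e_i|^2$. Thus
\[
|\n\psi|\le\frac{|DG|\sqrt Q}{2k}\le e^t\tanh\frac t2\;Q+\frac{|DG|^2}{16k^2e^t\tanh\frac t2}.
\]
In view of \eqref{eqk}, we obtain on $\S$
\begin{equation}\label{eqpoint}
h\psi+|\n\psi|\le hk+\frac{e^t}2|DG|^2+e^t\tanh\frac t2\;Q .
\end{equation}

\medskip
\noindent\textbf{Step 2.} Integration against an almost minimizer.

Fix $0<t_0<t_1<\infty$, and let $\Lambda$ be the maximum of $\psi$ on $C\times[t_0,t_1]$. Let $\e>0$ and let $f$ be an $\e$-minimizer. Note that $G$, $\psi$ and $\Lambda$ do not depend on $\e$ or $f$. We apply \eqref{eqkey} with $P=T_x\S$, then \eqref{eqibp}, Lemma \ref{lemtrace} and \eqref{eqpoint}. For $t\in[t_0,t_1]$ this gives
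\begin{align*}
\frac d{dt}\int_\S Gf\,d\g
&\le\int_\S|DG|\,|V_f|\,d\g-\int_\S\Big(\frac{e^t}2|DG|^2+e^t\tanh\frac t2\;Q\Big)f\,d\g\\
&\le\int_\S\Big(h\psi+|\n\psi|-\frac{e^t}2|DG|^2-e^t\tanh\frac t2\;Q\Big)f\,d\g+\Lambda\e\\
&\le h\,k(t)+\Lambda\e .
\end{align*}
Since $f\,d\g$ is a probability measure on $C$, integration in $t$ and \eqref{eqint} yield
\[
\min_CG(\cdot,t_1)-\max_CG(\cdot,t_0)\le K(h)+(t_1-t_0)\Lambda\e .
\]

\medskip
\noindent\textbf{Step 3.} Passage to the limit.

The function $f$ no longer occurs in the last inequality, so we may let $\e\to0$. Then we let $t_0\to0$ and $t_1\to\infty$. By Lemma \ref{lemends},
\[
-\log\int_\S\eta\,d\g\le K(h).
\]
The infimum of $\int_\S\eta\,d\g$ over all admissible $\eta$ is $\g(C)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For small $\delta>0$ let $f_\delta=(f-\delta)_+$ and $C=\operatorname{supp}f_\delta$. Then $C\subset\{f>0\}$, so $\g(C)\le a$, and Proposition \ref{propmain} gives $h(C)\ge J(a)$. Therefore
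\[
\E(f)\ge\E(f_\delta)\ge J(a)\int_\S f_\delta\,d\g .
\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\chi\ge0$ be a Lipschitz function on $\S$ with compact support. Apply Theorem \ref{thm2} to $f=\chi\min\{1,\delta^{-1}\operatorname{dist}(\cdot,\S\setminus\Omega)\}$, and recall that $J$ is non-increasing and $H+x^\perp=0$. Letting $\delta\to0$, we get
\[
\int_{\p\Omega}\chi\,d\g^++\int_\Omega|\n\chi|\,d\g\ge J(a)\int_\Omega\chi\,d\g .
\]
If $\Omega$ is relatively compact, take $\chi=1$ near $\overline\Omega$. If $\S$ is properly immersed, take $\chi=\min\{1,(2-|x|/r)_+\}$ and let $r\to\infty$. The gradient term is then at most $a/r$. In both cases \eqref{eq1} follows. Inequalities \eqref{eq1a} and \eqref{eq1b} are consequences of Lemma \ref{lemK} (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The cone $\S=\{rp:\ r>0,\ p\in M\setminus\p M\}$ has dimension $n+1$ and satisfies $H=x^\perp=0$. Its Gaussian measure is $|M|/|\mathbb S^n|=a$. We apply Theorem \ref{thm2} to $f(rp)=\chi(r)f_j(p)$. Here $\chi$ has compact support in $(0,\infty)$, and the functions $f_j$ have compact support in $M\setminus\p M$, increase to $1$ and satisfy $\int_M|\n f_j|\to|\p M|$. We let $j\to\infty$ and then let $\chi$ increase to $1$ in such a way that $\int_0^\infty|\chi'|r^ne^{-r^2/2}dr\to0$. The result is
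\[
aJ(a)\le(2\pi)^{-\frac{n+1}2}|\p M|\int_0^\infty r^{n-1}e^{-\frac{r^2}2}dr=\frac{|\p M|}{\sqrt{2\pi}\,|\mathbb S^{n-1}|}.
\]
Lemma \ref{lemK} (ii) and $I(\frac12)=1/\sqrt{2\pi}$ finish the proof.
\end{proof}

Because $J$ is independent of the dimension and has the optimal growth as $a\to0$, the standard tensor power argument recovers the LSI without any loss.

\begin{proposition}\label{propLSI}
Theorem \ref{thm2} implies Theorem B.
\end{proposition}

\begin{proof}
Put
\[
\mathcal S=\int_\S\varphi^2\log\varphi^2\,d\g,\qquad
\mathcal F=\int_\S\big(4|\n\varphi|^2+|H+x^\perp|^2\varphi^2\big)d\g .
\]
We have to show that $\mathcal S\le\frac12\mathcal F$, and we may assume $\mathcal S>0$. Fix $0<\theta<\mathcal S$. On the product $\S^j\subset\R^{jN}$, whose Gaussian measure is $\g_j=\g^{\otimes j}$, consider
\[
F(x_1,\dots,x_j)=\prod_{i=1}^j\varphi^2(x_i),\qquad f=(F-e^{j\theta})_+ .
\]
Since $\int F\,d\g_j=1$, we have $\g_j(\{f>0\})\le e^{-j\theta}$. By the law of large numbers, $\frac1j\log F$ converges to $\mathcal S$ in probability with respect to $F\,d\g_j$. Hence $\int f\,d\g_j\to1$ as $j\to\infty$.

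The vector $H+x^\perp$ of the product is the direct sum of those of the factors. So the Cauchy--Schwarz inequality gives $\E(f)\le\E(F)\le\sqrt{j\mathcal F}$. By Theorem \ref{thm2} and Lemma \ref{lemK} (i),
\[
j\theta\le K\big((1+o(1))\sqrt{j\mathcal F}\big)\le\frac j2\,\mathcal F+o(j).
\]
Letting $j\to\infty$ and then $\theta\to\mathcal S$, we obtain \eqref{eqB}.
\end{proof}

Finally we turn to self-shrinkers of entropy less than two.

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm1} with $\Omega=\S$ shows that $\l\ge1$. Thus $\theta=\log_2(2/\l)\in(0,1]$. Since $I(s)=I(1-s)$, we may replace $\Omega$ by $\S\setminus\overline\Omega$ and assume that $0<s=\tilde\g(\Omega)\le\frac12$. Then $\g(\Omega)=\l s<1$, and
\[
\log\l=(1-\theta)\log2\le(1-\theta)\log\frac1s .
\]
By Lemma \ref{lemK} (i),
\[
K\big(\theta J(s)\big)\le\theta\log\frac1s\le\log\frac1{\l s},
\]
which means that $J(\l s)\ge\theta J(s)$. Now \eqref{eq1} and Lemma \ref{lemK} (ii) give
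\[
\tilde\g^+(\p\Omega)\ge sJ(\l s)\ge\theta\,sJ(s)\ge\frac34\,\theta\,I(s).\qedhere
\]
\end{proof}

\begin{remark}
When Theorem B is written for the probability measure $\tilde\g$ of a self-shrinker, it contains the additive term $\log\l(\S)$, as pointed out in \cite{WXZ}. For $\l(\S)<2$ this term can be traded for a multiplicative constant. Indeed, a Gaussian isoperimetric inequality with constant $\kappa$ implies the LSI with constant $\kappa^2$, see \cite{BL,BM}. So \eqref{eq3} gives
\[
\int_\S\varphi^2\log\varphi^2\,d\tilde\g\le\frac2{\kappa^2}\int_\S|\n\varphi|^2d\tilde\g,\qquad
\kappa=\frac34\log_2\frac2{\l(\S)},
\]
whenever $\int_\S\varphi^2d\tilde\g=1$. In particular, the spectral gap of the drift Laplacian is at least $\kappa^2$, in every dimension and codimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \textit{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

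\bibitem{BL} D. Bakry and M. Ledoux, \textit{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem{BK} Z. M. Balogh and A. Krist\'aly, \textit{Logarithmic-Sobolev inequalities on non-compact Euclidean submanifolds: sharpness and rigidity}, arXiv:2410.09419.

\bibitem{BM} F. Barthe and B. Maurey, \textit{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 419--434.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, \textit{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. \textbf{80} (2001), 669--696.

\bibitem{Borell} C. Borell, \textit{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{Brendle21} S. Brendle, \textit{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021), 595--603.

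\bibitem{Brendle22} S. Brendle, \textit{The logarithmic Sobolev inequality for a submanifold in Euclidean space}, Comm. Pure Appl. Math. \textbf{75} (2022), 449--454.

\bibitem{CN} J. A. Carrillo and L. Ni, \textit{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. \textbf{17} (2009), 721--753.

\bibitem{CaseM} J. S. Case and D. Mengesha, \textit{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem{CZ} X. Cheng and D. Zhou, \textit{Volume estimate about shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013), 687--696.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \textit{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

\bibitem{DX} Q. Ding and Y. L. Xin, \textit{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013), 443--456.

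\bibitem{Ecker} K. Ecker, \textit{Logarithmic Sobolev inequalities on submanifolds of Euclidean space}, J. Reine Angew. Math. \textbf{522} (2000), 105--118.

\bibitem{Giusti} E. Giusti, \textit{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. \textbf{46} (1978), 111--137.

\bibitem{Gross} L. Gross, \textit{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Hamilton} R. S. Hamilton, \textit{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{HN} H.-J. Hein and A. Naber, \textit{New logarithmic Sobolev inequalities and an $\e$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

\bibitem{Huisken} G. Huisken, \textit{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

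\bibitem{Koirala} R. Koirala, \textit{Sharp Gaussian isoperimetry along a Ricci flow}, arXiv:2605.21193.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \textit{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{MS} J. H. Michael and L. M. Simon, \textit{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{ST} V. N. Sudakov and B. S. Tsirelson, \textit{Extremal properties of half-spaces for spherically invariant measures}, J. Soviet Math. \textbf{9} (1978), 9--18.

\bibitem{WXZ} G. Wang, C. Xia and X. Zhang, \textit{The logarithmic Sobolev inequality on non-compact self-shrinkers}, arXiv preprint, October 2024.

\bibitem{Wang} S. Wang, \textit{Entropy rigidity for self-shrinking two-spheres in arbitrary codimension}, arXiv:2612.04083.

\bibitem{XZ} Z.-F. Xu and Z.-N. Zhu, \textit{Sharp Sobolev inequalities on minimal immersions via optimal transport}, arXiv:2610.13052.

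\end{thebibliography}

\end{document}
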